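\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\subword}{\sqsubseteq}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\calP}{\mathcal P}
\newcommand{\mk}{\mathord{\bullet}}

\title{Undecidability in the logic of subsequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karandikar and Schnoebelen that the
$\Sigma_2$ theory of the subsequence ordering is undecidable. It covers both
versions of their result, with three variables and without constants, and it
works over every fixed alphabet with at least five letters.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A word $u$ is a subsequence, or \emph{subword}, of a word $v$, written
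$u\subword v$, if deleting letters from $v$ can produce $u$. For instance
$ac\subword abc$, although $ac$ is not a factor of $abc$. This paper is about
the first-order logic $\FO(A^*,\subword)$ of the subword ordering over an
alphabet $A$. Encoding a computation in this logic requires some care, because
computations are described by conditions on adjacent letters, while
$\subword$ ignores adjacency.

Following work of Comon and Treinen~\cite{CT}, Kuske~\cite{Kuske} proved that,
without constants, the $\Sigma_1$ theory is decidable and the $\Sigma_3$ theory
is not. Karandikar and Schnoebelen~\cite{KS} closed the gap. Their main theorem
is the undecidability of the $\Sigma_2\cap\FO^3$ fragment with constants. Its
proof uses eight auxiliary properties to describe runs of finite automata, whose
states are added to the alphabet, and then encodes Post's Correspondence Problem
(PCP). To remove the constants, they define each word up to renaming and
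reversal, using a lemma that reconstructs a word from its shorter subwords. To
fix the alphabet, they adapt the reduction to a variant of PCP derived from a
universal Turing machine.

Later work obtained stronger results with longer constructions. Halfon,
Schnoebelen and Zetzsche~\cite{HSZ} showed that two letters suffice, and that
with constants even the $\Sigma_1$ theory is undecidable. Their proof has
nineteen steps and ends with Matiyasevich's theorem. Baumann, Ganardi, Thinniyam
and Zetzsche~\cite{BGTZ} avoid Diophantine equations when there are at least
three letters. They start from the concatenation and counting predicates
of~\cite{HSZ}, and define rational transductions and then all recursively
enumerable relations.

\medskip\noindent
\emph{Our contribution.}
We reprove the three undecidability theorems of~\cite{KS} (Theorems~3.1, 4.1
and~4.6 there) using two observations. First, a single $\Sigma_2$ formula can
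range over all ways of inserting markers into a word (Lemma~\ref{lem-mark}).
Since two markers isolate a factor, this gives direct access to adjacency. No
automata are needed, and the alphabet is fixed from the start. Second, a
compactness argument removes the constants (Lemma~\ref{lem-pure}), so that we
never have to define or reconstruct individual words.

The other ingredients are borrowed. The formula comparing projections, and the
coding of a PCP solution by two words with common projections, come
from~\cite{KS}. That paper also quantifies over words lying between two bounds,
an idea on which Lemma~\ref{lem-mark} builds. The strict comparison of letter
counts is the first step in~\cite{HSZ}. Constants are replaced with quantified
variables in both~\cite{Kuske} and~\cite{KS}.

\medskip\noindent
\emph{Outline of the paper.}
Section~\ref{sec-basics} fixes notation. Section~\ref{sec-undec} proves the main
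theorem, and section~\ref{sec-pure} deduces the version without constants.

\section{Basic notions}
\label{sec-basics}

All alphabets are finite. We write $|u|$ for the length of a word $u\in A^*$,
and $|u|_a$ for the number of times the letter $a$ occurs in it. The words of
length $k$ form the set $A^k$, and those of length at most $k$ form $A^{\le k}$.
A \emph{factor} is a subword made of consecutive letters. For $C\subseteq A$,
the \emph{projection} $\pi_C(u)$ is what remains of $u$ after all letters
outside $C$ are erased.

In the \emph{pure logic}, variables range over $A^*$ and the atoms have the form
$x\subword y$. Equality abbreviates $x\subword y\land y\subword x$. The
\emph{basic logic} also has a constant for each word of $A^*$. The \emph{truth
problem over $A$} is to decide whether a given sentence holds in
$(A^*,\subword)$.

As in~\cite{KS}, formulae need not be prenex. Once negations have been pushed to
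the atoms, a formula is in $\Sigma_1$ if it has no universal quantifier, in
$\Pi_1$ if it has no existential quantifier, and in $\Sigma_2$ if no existential
quantifier lies in the scope of a universal one. It is in $\FO^3$ if it uses
only the variables $x,y,z$, which may be quantified repeatedly. To apply an
$\FO^3$ formula to different arguments, we permute these three names throughout.

An instance $\calP$ of PCP is a list $(u_1,v_1),\ldots,(u_n,v_n)$ of pairs of
words over $\{0,1\}$. A \emph{solution} is a nonempty sequence of indices
$i_1,\ldots,i_m$ such that $u_{i_1}\cdots u_{i_m}=v_{i_1}\cdots v_{i_m}$. It is
undecidable whether a given instance has a solution~\cite{Post}. The only other
result we use, in section~\ref{sec-pure}, is K\H{o}nig's lemma: an infinite,
finitely branching rooted tree has an infinite branch.

\section{Undecidability for $\Sigma_2\cap\FO^3$}
\label{sec-undec}

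\begin{theorem}[Undecidability]
\label{thm-main}
Fix an alphabet $A$ with at least five letters. The truth problem over $A$ is
undecidable for $\Sigma_2\cap\FO^3$ sentences of the basic logic.
\end{theorem}

We name five of the letters $0,1,c,\#,\mk$. We call $\mk$ the \emph{marker} and
put $B=A\setminus\{\mk\}$.

\subsection{Expressing comparisons}

\begin{description}
\item[P1. ``$\pi_C(x)=\pi_C(y)$'' is expressible in $\Pi_1\cap\FO^3$.]
The formula
\[
x\subword_C y\;\equiv\;
\forall z\Bigl(\bigl(z\subword x\land
\bigwedge_{a\in A\setminus C}a\not\subword z\bigr)\implies z\subword y\Bigr)
\]
says that all subwords of $\pi_C(x)$ are subwords of $y$, which means
$\pi_C(x)\subword\pi_C(y)$. We take $x\subword_C y\land y\subword_C x$.

\item[P2. ``$|x|_a<|y|_a$ for all $a\in B$'' is expressible in
$\Sigma_1\cap\FO^3$.]
Since $y\subword_{\{a\}}x$ means $|y|_a\le|x|_a$, we take
\[
x\prec y\;\equiv\;\bigwedge_{a\in B}\neg\bigl(y\subword_{\{a\}}x\bigr)\:.
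\]
\end{description}

\subsection{Expressing local properties}

A \emph{marking} of $x\in B^*$ is a word obtained by inserting markers into $x$,
that is, a word $z\in A^*$ with $\pi_B(z)=x$. We want to say that all markings
of $x$ pass some test. Using P1 as the premise of this statement would cost an
extra quantifier alternation. We can use the existential formula P2 instead,
because $m\le n$ is equivalent to $m<n+1$ for integers.

\begin{lemma}
\label{lem-mark}
Let $\theta(z)$ be quantifier-free. The property ``$x\in B^*$ and every marking
of $x$ satisfies $\theta$'' is expressed by the $\Sigma_2\cap\FO^3$ formula
\begin{equation}
\label{eq-mark}
\mk\not\subword x\;\land\;
\exists y\Bigl(x\prec y\;\land\;
\forall z\bigl((x\subword z\land z\prec y)\implies\theta(z)\bigr)\Bigr)\:.
\end{equation}
\end{lemma}
\begin{proof}
The $\Sigma_1$ subformula $z\prec y$ occurs as a premise and reuses $x$ as its
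bound variable, so \eqref{eq-mark} is in $\Sigma_2\cap\FO^3$. Its first conjunct
says that $x\in B^*$.

Suppose that \eqref{eq-mark} holds with witness $y$, and let $z$ be a marking of
$x$. Then $x\subword z$, and $z\prec y$ because $\prec$ ignores markers. Hence
$\theta(z)$ holds.

Conversely, suppose that all markings of $x\in B^*$ satisfy $\theta$. Let $y$ be
$x$ followed by one copy of each letter of $B$, so that $x\prec y$. If
$x\subword z$ and $z\prec y$, then $x\subword\pi_B(z)$ and $|z|_a\le|x|_a$ for
all $a\in B$. This forces $\pi_B(z)=x$, and so $\theta(z)$ holds.
\end{proof}

\begin{lemma}
\label{lem-list}
Let $D=B\setminus\{\#\}$. Given a finite set $F\subseteq D^*$, one can compute a
$\Sigma_2\cap\FO^3$ formula expressing ``$x\in\#(F\#)^+$''.
\end{lemma}
\begin{proof}
Choose $k$ with $F\subseteq D^{\le k}$. A word $x\in B^*$ belongs to $\#(F\#)^+$
iff $\#\#\subword x$, it begins and ends with $\#$, and it has no factor in the
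finite set
\[
W=D^{k+1}\;\cup\;\#(D^{\le k}\setminus F)\#\:.
\]
We take the conjunction of $\#\#\subword x$ and \eqref{eq-mark}, where
$\theta(z)$ is the conjunction of the clauses
\begin{align}
\mk w\mk\subword z&\implies
\textstyle\bigvee_{w'\in B^{|w|+1}}\mk w'\mk\subword z
&&\text{for }w\in W,\label{eq-factor}\\
a\mk\subword z&\implies\#\mk\subword z&&\text{for }a\in B,\label{eq-prefix}\\
\mk a\subword z&\implies\mk\#\subword z&&\text{for }a\in B.\label{eq-suffix}
\end{align}
A marking $z$ of $x$ with fewer than two markers satisfies \eqref{eq-factor}
vacuously. In any other marking, the first and last markers delimit a factor $f$
of $x$, and for $s\in B^*$ we have $\mk s\mk\subword z$ iff $s\subword f$. Every
factor of $x$ arises in this way. Thus all markings satisfy the clause for $w$
iff every factor $f$ with $w\subword f$ is strictly longer than $w$, that is,
iff $w$ is not a factor of $x$.

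Likewise, $a\mk\subword z$ holds iff $z$ has a marker and $a$ occurs before the
last one. Thus all markings satisfy \eqref{eq-prefix} iff every nonempty prefix
of $x$ contains $\#$. As $x$ is nonempty, this means that it begins with $\#$.
By symmetry, \eqref{eq-suffix} says that $x$ ends with $\#$.
\end{proof}

\subsection{Encoding a correspondence problem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Given a PCP instance $\calP$, let $U=\{c^iu_i:1\le i\le n\}$ and
$V=\{c^iv_i:1\le i\le n\}$. By Lemma~\ref{lem-list} and P1, we can compute the
$\Sigma_2\cap\FO^3$ sentence
\[
\phi_\calP\;\equiv\;\exists x\,\exists y
\left(\begin{array}{l}
x\in\#(U\#)^+\;\land\;y\in\#(V\#)^+\\[.3em]
{}\land\;\pi_{\{c,\#\}}(x)=\pi_{\{c,\#\}}(y)
\;\land\;\pi_{\{0,1\}}(x)=\pi_{\{0,1\}}(y)
\end{array}\right).
\]
Its first line says that
\[
x=\#c^{i_1}u_{i_1}\#\cdots\#c^{i_m}u_{i_m}\#
\qquad\text{and}\qquad
y=\#c^{j_1}v_{j_1}\#\cdots\#c^{j_p}v_{j_p}\#
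\]
for two nonempty sequences of indices. The projections on $\{c,\#\}$ agree iff
these sequences are equal. The projections on $\{0,1\}$ agree iff
$u_{i_1}\cdots u_{i_m}=v_{j_1}\cdots v_{j_p}$. Hence $\phi_\calP$ is true exactly
when $\calP$ has a solution.
\end{proof}

\section{Undecidability without constants}
\label{sec-pure}

\begin{theorem}[Undecidability without constants]
\label{thm-pure}
Fix an alphabet $A$ with at least five letters. The truth problem over $A$ is
undecidable for $\Sigma_2$ sentences of the pure logic.
\end{theorem}

We approximate a sentence with constants by a sequence of pure sentences. Let
$\phi$ be a $\Sigma_2$ sentence whose constants lie in $A^{\le\ell}$. Take a
fresh variable $t_u$ for each word $u$, and let $\phi'$ be $\phi$ with each
constant $u$ replaced by $t_u$. For $k\ge\ell$, define the pure $\Sigma_2$
sentence
\[
\phi^{(k)}\;\equiv\;\exists(t_u)_{u\in A^{\le k}}
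\left(\begin{array}{l}
\phi'\;\land\;\bigwedge_{u\subword v}t_u\subword t_v
\;\land\;\bigwedge_{u\not\subword v}t_u\not\subword t_v\\[.4em]
{}\land\;\forall z\bigl((\bigvee_u z\subword t_u)\implies\bigvee_u z=t_u\bigr)
\end{array}\right),
\]
where $u$ and $v$ range over $A^{\le k}$. It says that $\phi$ holds when its
constants are read in some downward-closed copy of the ordering
$(A^{\le k},\subword)$.

\begin{lemma}
\label{lem-pure}
The sentence $\phi$ is true iff $\phi^{(k)}$ is true for every $k\ge\ell$.
\end{lemma}
\begin{proof}
If $\phi$ is true, the values $t_u=u$ witness every $\phi^{(k)}$.

Conversely, suppose that each $\phi^{(k)}$ has witnesses $t_u=f_k(u)$. Then
$f_k\colon A^{\le k}\to A^*$ is an order embedding with a downward-closed image,
so it maps the subwords of $u$ isomorphically onto the subwords of $f_k(u)$. A
longest chain of subwords of $u$ has $|u|+1$ elements, hence $|f_k(u)|=|u|$.
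Being injective, $f_k$ therefore restricts to an automorphism of the finite
ordering $(A^{\le j},\subword)$ for each $j\le k$.

All these restrictions, ordered by extension, form a tree in which every level
$j$ is finite and nonempty. By K\H{o}nig's lemma the tree has an infinite
branch. The union of this branch is an automorphism $f$ of $(A^*,\subword)$ that
agrees with some $f_k$ on $A^{\le\ell}$. Thus $\phi'$ holds for the values
$t_u=f(u)$. Since $\phi'$ is pure, it is preserved by the automorphism $f^{-1}$.
So it also holds for the values $t_u=u$, which means that $\phi$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pure}]
Suppose that the truth of pure $\Sigma_2$ sentences over $A$ is decidable. Given
a PCP instance $\calP$, search in parallel for a solution of $\calP$ and for a
$k$ such that $\phi_\calP^{(k)}$ is false. By Lemma~\ref{lem-pure}, such a $k$
exists iff $\phi_\calP$ is false, that is, iff $\calP$ has no solution. Exactly
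one of the two searches therefore succeeds. This decides PCP, a contradiction.
\end{proof}

\section{Concluding remarks}
\label{sec-concl}

Theorems~\ref{thm-main} and~\ref{thm-pure} contain all the undecidability
theorems of~\cite{KS}, with an explicit alphabet of five letters. Three
variables are necessary in the first, since the two-variable fragment is
decidable~\cite{KS}. The quantifier alternation is necessary in the second,
since the pure $\Sigma_1$ fragment is decidable~\cite{Kuske}.

Lemma~\ref{lem-pure} needs no knowledge of the automorphisms of
$(A^*,\subword)$. It only uses that the ordering determines the length of a word
and that there are finitely many words of each length. In exchange,
section~\ref{sec-pure} gives a Turing reduction where~\cite{KS} gives a many-one
reduction. The reduction in section~\ref{sec-undec} is many-one.

Our argument does not recover the later results of~\cite{HSZ} on two letters and
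on the $\Sigma_1$ fragment with constants. We do not know whether they have
equally short proofs.

\end{document}
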